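\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{$D_s$ Asymmetry in Photoproduction:\\
All Partial Waves and a Direct Determination of $s-\bar s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the soft-quark limit of QCD and the rotational symmetry of a static
charm quark, we calculate the heavy-quark recombination contribution to the
$D_s^+-D_s^-$ asymmetry in photoproduction for every angular momentum of the
recombining system. We find that all partial waves enter at the same order in
$\Lambda_{\rm QCD}/m_c$. The $S$-wave cross section used so far is the first
term of a Jacobi series. This series cancels in the part of the asymmetry that
is odd under $z\to1-z$, where $z$ is the meson's fraction of the photon
momentum. As a result, at leading order and large $N_c$, proton and neutron
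data at one energy determine $s(x)-\bar s(x)$ point by point, up to one constant
factor. No model of the sea, $SU(3)$ symmetry or Zweig rule is needed. A second
formula, based on an energy scan with an isoscalar target, holds for any $N_c$.
\end{abstract}

\section{Introduction}

Fixed-target experiments find more anticharmed than charmed mesons in the
forward hemisphere of photon--nucleon collisions \cite{exp}. Perturbative QCD
gives no such asymmetry at leading order, and the next-to-leading order (NLO)
one \cite{nlo} is about ten times too small. String models can produce large
asymmetries \cite{string}, but their predictions depend on how the target
remnant is modeled.

The heavy-quark recombination mechanism of Braaten, Jia and Mehen (BJM)
\cite{BJM1,BJM2} attributes the effect to a light quark that takes part in the
hard collision and leaves it with momentum of order $\Lambda_{\rm QCD}$ in the
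$\bar c$ rest frame. Chang, Ma and Si \cite{CMS} gave operator definitions and
added the channels of opposite parity. The mechanism has since been extended to
baryons \cite{BKJM} and applied at the LHC \cite{LLP}. Hao, Li and Qiao
\cite{HLQ} pointed out that it makes the $D_s^+-D_s^-$ asymmetry sensitive to
$s-\bar s$, and obtained distinguishable curves for two models of the strange
sea \cite{sea}. The size of $s-\bar s$ is still unsettled: a recent analysis of
$W+$charm data prefers a small or vanishing value \cite{AHP}.

Two obstacles separate those curves from a measurement of $s-\bar s$. First, all
these calculations take the light-quark momentum parallel to the heavy-quark
momentum. This keeps only the states in which the light degrees of freedom have
angular momentum $j=1/2$. Higher waves have been regarded as power suppressed
\cite{BJM1,BJM2,HLQ}. Second, the signal lies on a valence-quark background,
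which Refs.~\cite{BJM2,HLQ} fix by using $SU(3)$ and by neglecting transitions
such as $\bar cu\to D_s^-K^+$. Since $u-\bar u$ is much larger than $s-\bar s$,
a small violation of either assumption can imitate the signal.

Here we remove both restrictions. We show that the higher waves are not
suppressed and give the cross section with all of them included,
Eq.~(\ref{K}). We then solve for $s-\bar s$ in terms of measured cross sections,
Eqs.~(\ref{inv}) and (\ref{scan}). The soft-quark limit \cite{soft} and the
heavy--light operator on a light ray \cite{GN} are known tools. The idea of
isolating $s-\bar s$ through charge differences on protons and neutrons, and
through the $x$ dependence of their ratios, was used by Christova and Leader
\cite{CL} for leading-twist kaon production.

\section{The $D_s$ production mechanism}

We work in the framework of Refs.~\cite{BJM2,HLQ}. The photon is pointlike, one
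parton of the nucleon is active, and recombination with spectators is neglected.
The recombination term is taken at lowest order in $\alpha_s$ at short
distances and at leading power in $\Lambda_{\rm QCD}/m$, where $m=m_c$. Soft
interactions are kept to all orders. Every other contribution is assumed to have
the fragmentation form, so that
\begin{equation}
d\sigma[\bar H]=d\sigma[\bar c]\otimes D_{c\to H}
+\sum_q f_{q/N}\otimes d\hat\sigma[\gamma+q\to(\bar cq\to\bar H)+c],
\label{fact}
\end{equation}
with the charge-conjugate formula for $H$. Here $H=D_u,D_d,D_s$ denotes the
doublets $(D^0,D^{*0})$, $(D^+,D^{*+})$, $(D_s^+,D_s^{*+})$, summed over their
members and counted before the $D^*$ decays. With
$b={\rm Br}(D^{*+}\to D^0\pi^+)$, the inclusive yields give
$\sigma[D_u]=\sigma[D^0]-b\,\sigma[D^{*+}]$ and
$\sigma[D_d]=\sigma[D^+]+b\,\sigma[D^{*+}]$.

A recombination event can yield the observed meson in two ways:
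\begin{itemize}
\item[(a)] from the heavy quark that recombines, with or without a change of
light flavor;
\item[(b)] from the fragmentation of the recoiling heavy quark.
\end{itemize}
Process (b) belongs to the first term of Eq.~(\ref{fact}), together with
photon--gluon fusion and the NLO asymmetry. That term will cancel in our
observables, so only (a) has to be calculated.

Consider $\gamma(l)+q(p)\to\bar c(p_1)+c(p_2)+q(k)$ with $k$ soft. Write
$S=2p\cdot l$, $\bar z=1-z$ and
\begin{equation}
p_1=mv=z\,l+\bar z\,p+p_\perp,\qquad m_T^2=m^2+p_T^2=z\bar zS,\qquad
x=\frac{m_T^2}{z\bar z\,s_{\gamma N}},
\label{kin}
\end{equation}
where $x$ is the momentum fraction of the incoming quark. We also use
$\kappa=e_q/e_c$ and
\begin{equation}
\tau=\frac{m^2}{m_T^2},\qquad
A=\frac z{\bar z}+\frac{\bar z}z+4\tau(1-\tau),\qquad
B=\frac z{\bar z}+\frac{\bar z}z+2\tau .
\end{equation}
The quantities $x$, $\tau$, $A$ and $B$ are all invariant under
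$z\leftrightarrow\bar z$.

The tree amplitude has two poles as $k\to0$. In one, the incoming quark emits
the soft quark and continues as a gluon. In the other, the photon emits it and
continues as an antiquark. Up to a phase,
\begin{equation}
\mathcal M=e\,e_c\,g_s^2\;T^a\otimes T^a\;\bar u(k)
\left[\frac{\xi}{2p\cdot k}+\kappa\,\frac{\xi'}{2l\cdot k}\right],\qquad
\xi=-\slashed C\,u,\qquad
\xi'=\frac{\slashed\epsilon\,\slashed l\,\slashed J\,u}{S}.
\label{amp}
\end{equation}
Here $u=u(p)$ has definite helicity, $\epsilon$ is the photon polarization, and
\begin{equation}
J_\mu=\bar u(p_2)\gamma_\mu{\rm v}(p_1),\qquad
C_\mu=-\bar u(p_2)\left[\slashed\epsilon\,
\frac{\slashed p_2-\slashed l+m}{zS}\,\gamma_\mu
+\gamma_\mu\,\frac{\slashed l-\slashed p_1+m}{\bar zS}\,\slashed\epsilon
\right]{\rm v}(p_1).
\end{equation}
The Ward identity $p\cdot C=0$ gives $\slashed p\,\xi=0$, and
$\epsilon\cdot l=0$ gives $\slashed l\,\xi'=0$. The spinors $\xi$ and $\xi'$ have
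the same chirality.

Define $n=p/(p\cdot v)$ and $n'=l/(l\cdot v)$. The angle $\chi$ between these
directions in the meson rest frame obeys $1-\cos\chi=n\cdot n'$, so
\begin{equation}
\cos\chi=1-2\tau .
\label{chi}
\end{equation}
It depends on $p_T$ alone, which will be essential below.

Soft gluons couple to each energetic line through a Wilson line \cite{BPS}. Each
pole in Eq.~(\ref{amp}) becomes an integral along a light ray, because
$\int_{-\infty}^0d\lambda\,e^{i\lambda n\cdot k}=-i/(n\cdot k-i0)$. The amplitude
for a soft final state $X$ is therefore
\begin{gather}
\mathcal M_X=e\,e_c\,g_s^2\,\langle X|
\left[\frac{O^a(n,\xi)}{2p\cdot v}+\kappa\,\frac{O^a(n',\xi')}{2l\cdot v}\right]
\bar h_2T^ah_1|0\rangle ,\label{soft}\\
O^a(n,\xi)=\int_{-\infty}^0d\lambda\;\bar q(\lambda n)\,\xi\;[\lambda n,0]\,T^a\,Y .
\nonumber
\end{gather}
The spinless static fields $h_1$ and $\bar h_2$ create the $\bar c$ and the $c$.
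The Wilson line $Y$ of the incoming quark runs along $p$ up to the origin, and
$[\lambda n,0]$ is a straight Wilson line. For the first pole, we have written
the adjoint line of the gluon as $[\lambda n,0]T^a[0,\lambda n]$ and absorbed the
last factor into $Y$. A cutoff $\omega_0\ll m$ on the energy of $X$ in the
$\bar c$ rest frame separates this region from the ordinary NLO term. Its value
will not enter our final formulas.

Equation~(\ref{soft}) holds for any $N_c$. At large $N_c$ the color structure
splits into two singlets,
\begin{equation}
O^a(n,\xi)\,\bar h_2T^ah_1\to\frac{C_F}{N_c}\,O(n,\xi)\,(\bar h_2Y),\qquad
O(n,\xi)=\int_{-\infty}^0d\lambda\;\bar q(\lambda n)\,\xi\;[\lambda n,0]\,h_1(0),
\end{equation}
and correlations between the two vanish \cite{largeN}. We keep the exact singlet
coefficient $C_F/N_c=4/9$ to match the normalization of BJM. The factor
$\bar h_2Y$ gives unity when its final states are summed. What remains is a
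vacuum matrix element of $O^\dagger N_HO$. Here $N_H$ projects on the states
below the cutoff in which the $\bar c$ ends up in $\bar H$, after the excited
mesons have decayed. Changes of light flavor are thus included.

Rotational invariance fixes the form of this matrix element. Work in the rest
frame of $v$. A spinor of given chirality that is annihilated by $\slashed n$ is
unique up to a factor. Its spin projection along $n$ is $\nu=\pm1/2$, with the
sign set by the chirality. Hence $\xi=a\,\Omega\xi_0$ and
$\xi'=a'\,\Omega'\xi_0$, where $\Omega$ and $\Omega'$ rotate the third axis $n_0$
into $n$ and $n'$, and $\xi_0^\dagger\xi_0=1$. The state
$|\psi\rangle=O(n_0,\xi_0)|0\rangle$ has $J_3=\nu$, and
$O(n,\xi)|0\rangle=a\,U(\Omega)|\psi\rangle$. Let $\Pi_j$ project on total
angular momentum $j$ of the light degrees of freedom, and define
\begin{equation}
\rho_j=\frac1{2m}\langle\psi|N_H\Pi_j|\psi\rangle\ge0,\qquad
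j=\tfrac12,\tfrac32,\dots
\label{rhoj}
\end{equation}
By parity, $\rho_j$ does not depend on $\nu$. Since $N_H$ commutes with
rotations,
\begin{equation}
\langle0|O^\dagger(n',\xi')N_HO(n,\xi)|0\rangle
=2m\,a'^*a\sum_j\rho_j\,\mathcal D^j_{\nu\nu}(\Omega'^{-1}\Omega).
\end{equation}
For $|\nu|=1/2$ the Wigner functions satisfy
$\mathcal D^j_{\nu\nu}=\mathcal D^{1/2}_{\nu\nu}P^{(0,1)}_{j-1/2}(\cos\chi)$,
where $P^{(0,1)}$ is a Jacobi polynomial. Moreover
$a'^*a\,\mathcal D^{1/2}_{\nu\nu}=\bar\xi'\slashed v\,\xi$. With Eq.~(\ref{chi})
we obtain
\begin{equation}
\langle0|O^\dagger(n',\xi')N_HO(n,\xi)|0\rangle
=2\,\bar\xi'\slashed p_1\xi\;\Phi(\tau),\qquad
\Phi(\tau)=\sum_j\rho_j\,P^{(0,1)}_{j-1/2}(1-2\tau).
\label{Phi}
\end{equation}
The square of either pole is the case $\chi=0$. In both squares $\Phi$ is
therefore replaced by the same constant, $\rho=\sum_j\rho_j$.

It remains to evaluate three spinor products. Let $e_\pm=e_\mp^*$ be the null
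vectors orthogonal to $p$ and $l$, with $e_+\cdot e_-=-1$. Label them so that
$\slashed e_+u=0$, which implies $\slashed e_+\slashed e_-u=-2u$. Expanding $C$
and $J$ in the basis $p,l,e_\pm$ gives
\begin{equation}
\xi=(C\cdot e_+)\,\slashed e_-u,\qquad
\xi'=\begin{cases}-\dfrac2S\,(J\cdot e_+)\,\slashed l\,u,&\epsilon=e_+,\\[6pt]
0,&\epsilon=e_-.\end{cases}
\label{xi}
\end{equation}
For $\epsilon=e_+$, the identity
$\slashed e_+\slashed a\slashed e_+=2(a\cdot e_+)\slashed e_+$ also gives
$C\cdot e_+=2(p_1\cdot e_+)(J\cdot e_+)/m_T^2$. The sums over heavy-quark spins
are
\begin{equation}
\sum|J\cdot e_+|^2=2S-4p_T^2=2m_T^2B,\qquad
\sum_\epsilon\sum|C\cdot e_+|^2=4A,
\end{equation}
the second being the Breit--Wheeler result. From Eq.~(\ref{kin}),
$|p_1\cdot e_\pm|^2=p_T^2/2$ and
\begin{equation}
\bar u\,\slashed e_+\slashed p_1\slashed e_-u=2zS,\qquad
\bar u\,\slashed l\,\slashed p_1\slashed l\,u=\bar zS^2,\qquad
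\bar u\,\slashed l\,\slashed p_1\slashed e_-u=2S\,p_1\cdot e_- .
\end{equation}
Summing over heavy-quark spins and photon polarizations, we find
\begin{equation}
\sum\frac{\bar\xi\slashed p_1\xi}{(zS)^2}=\frac{8A}{zS},\qquad
\sum\frac{\bar\xi'\slashed p_1\xi'}{(\bar zS)^2}=\frac{8zB}{S},\qquad
\sum\frac{\bar\xi'\slashed p_1\xi}{z\bar zS^2}=-\frac{8(1-\tau)B}{S}.
\label{three}
\end{equation}

Now insert Eqs.~(\ref{Phi}) and (\ref{three}) into the square of
Eq.~(\ref{soft}), using $2p\cdot v=zS/m$ and $2l\cdot v=\bar zS/m$. The averaged
squared amplitude is $(4e\,e_c\,g_s^2/9)^2\,8m^2K/S$, and
\begin{equation}
\boxed{\;
\begin{aligned}
\frac{d\hat\sigma}{dt}&=\frac{512\pi^2e_c^2\alpha_{\rm em}\alpha_s^2}{81}\,
\frac{m^2}{S^3}\,K,\\
K&=\rho\left(\frac Az+\kappa^2zB\right)
-2\kappa(1-\tau)B\sum_j\rho_j\,P^{(0,1)}_{j-1/2}(1-2\tau).
\end{aligned}\;}
\label{K}
\end{equation}
There is one set of constants $\rho_j=\rho_j^{q\to H}$ for each flavor and
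species.

If only $j=1/2$ is kept, then $\Phi=\rho$. In that case $2K/\rho$ equals the sum
of the square brackets in the $^1S_0$ and $^3S_1$ cross sections of BJM,
Eqs.~(6) and (7) of Ref.~\cite{BJM2}, with $T=-zS$ and $U=-\bar zS$. The
prefactors agree as well, with $\rho=\rho_{\rm sm}+\rho_{\rm sf}$.

This truncation is not an expansion in $1/m$. The matrix element in
Eq.~(\ref{rhoj}) does not contain $m$, so every $\rho_j$ scales as $1/m$. The
usual argument charges one power of $|\vec k|/m$ for each unit of orbital angular
momentum. It fails because $1/(p\cdot k)$ is singular and depends on the
direction of $\vec k$ at leading power.

A free light quark shows explicitly that the higher waves are present. For a
quark of energy $\omega$ at angle $\theta$ to $n_0$, we have
$|\langle k|\psi\rangle|^2=1/[2\omega\sin^2(\theta/2)]$, and its helicity is
$-\nu$. The partial-wave integral is
\begin{equation}
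\left|\int_{-1}^1d\cos\theta\,
\frac{d^{\,j}_{\nu,-\nu}(\theta)}{\sin(\theta/2)}\right|
=\int_{-1}^1dy\,P^{(1,0)}_{j-1/2}(y)=\frac4{2j+1}.
\end{equation}
Counting all states with $\omega<\omega_0$ then gives
\begin{equation}
\rho_j=\frac{N_c\,\omega_0}{4\pi^2m\,(2j+1)} .
\end{equation}
The $j=3/2$ term is half as large as the $j=1/2$ term. The logarithmic divergence
of $\sum_j\rho_j$ in this example is the ordinary collinear singularity, which
confinement cuts off.

The higher waves change the flavor dependence considerably. At $z=1/2$ and
$p_T=m$, and for equal $\rho_j$, the ratio of the $u$-quark kernel to the
$s$-quark kernel is $4/7$ for $j=1/2$ and $8/5$ for $j=3/2$. An $S$-wave
calculation therefore does not control the size of the valence background
relative to the signal.

\section{The $D_s$ asymmetry and the strange sea}

Let $q^-=q-\bar q$ denote proton distributions, and set $V=u^-+d^-$ and
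$W=u^--d^-$. Define $\Delta_H=(d\sigma[\bar H]-d\sigma[H])/dz\,dp_T^2$. Charge
conjugation removes the gluon-initiated terms and leaves $\kappa$ unchanged.
Since $dt=S\,dz$ and $dp_T^2=z\bar z\,s_{\gamma N}\,dx$, the proton cross section
difference is
\begin{equation}
\Delta_H=\Delta_c\otimes D_{c\to H}+\sigma_0\sum_qxq^-(x)\,K^{q\to H},\qquad
\sigma_0=\frac{512\pi^2e_c^2\alpha_{\rm em}\alpha_s^2}{81}\,
\frac{m^2z^2\bar z^2}{m_T^6}.
\label{Delta}
\end{equation}
For the neutron, $u^-$ and $d^-$ are exchanged. Both scales are set to $m_T$.

The first term, which contains process (b) and the NLO asymmetry, cancels in the
two combinations
\begin{equation}
\Delta_0=\Delta_{D_s}-R\otimes(\Delta_{D_u}+\Delta_{D_d}),\qquad
\Delta_1=\Delta_{D_u}-\Delta_{D_d}.
\end{equation}
Here $R$ is defined by $R\otimes(D_{c\to D_u}+D_{c\to D_d})=D_{c\to D_s}$, so
its moments are ratios of measured moments. On the recombination term, which is
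already of order $\Lambda_{\rm QCD}/m$, $R$ acts as the ratio $r$ of
fragmentation fractions. If the fragmentation functions have a common shape,
$\Delta_0$ is just a difference of the usual asymmetries
$\alpha[H]=(\sigma_H-\sigma_{\bar H})/(\sigma_H+\sigma_{\bar H})$:
\begin{equation}
\alpha[D_s]-\alpha[D_u+D_d]
=-\frac{\Delta_0}{d(\sigma_{D_s}+\sigma_{\bar D_s})/dz\,dp_T^2}
\end{equation}
to the order considered.

By isospin symmetry, the constant $\rho$ for $q=(u,d,s)$ takes the values
$(c_0,c_0,c_s)$ in $\Delta_0$ and $(c_1,-c_1,0)$ in $\Delta_1$, where
\begin{equation}
\begin{gathered}
c_s=\rho^{s\to D_s}-2r\rho^{s\to D_u},\qquad
c_1=\rho^{u\to D_u}-\rho^{u\to D_d},\\
c_0=\rho^{u\to D_s}-r\,(\rho^{u\to D_u}+\rho^{u\to D_d}).
\end{gathered}
\end{equation}
The higher waves have no reason to cancel in this subtraction. For example, the
$j=3/2$ mesons $D_{s1}(2536)$ and $D_{s2}^*(2573)$ decay mainly to $D^{(*)}K$, and
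so enter $c_s$ with weight close to $-r$. Thus $\Delta_0$ and $\Delta_1$ still
contain three unknown functions of $p_T$.

These functions can be eliminated exactly. By Eq.~(\ref{chi}), the interference
term in Eq.~(\ref{K}) is symmetric under $z\leftrightarrow\bar z$ at fixed $p_T$.
By Eq.~(\ref{kin}), the points $z$ and $\bar z$ probe the same $x$. Their
difference is
\begin{equation}
K(z)-K(\bar z)=\frac{(\bar z-z)A}{z\bar z}\,\rho\,(1-\kappa^2\beta),\qquad
\beta=\frac{z\bar zB}{A}.
\label{odd}
\end{equation}
Since $0<z\bar zB\le1$ and $A\ge2$, we have $0<\beta\le1/2$. For $I=0,1$, form the
proton--neutron sums and differences
\begin{equation}
Y_I^\pm=\big[\Delta_I^{\rm p}(z)-\Delta_I^{\rm p}(\bar z)\big]
\pm\big[\Delta_I^{\rm n}(z)-\Delta_I^{\rm n}(\bar z)\big].
\end{equation}
Put $\mathcal N=x\sigma_0(\bar z-z)A/(4z\bar z)$, and use $\kappa^2=1$ for $u$
and $\kappa^2=1/4$ for $d$ and $s$. Equations~(\ref{Delta}) and (\ref{odd}) give
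\begin{equation}
\begin{aligned}
Y_0^+&=\mathcal N\big[(8-5\beta)\,c_0V+2(4-\beta)\,c_s\,s^-\big],
&\qquad Y_0^-&=-3\beta\,\mathcal N\,c_0W,\\
Y_1^-&=(8-5\beta)\,\mathcal N\,c_1W,
&Y_1^+&=-3\beta\,\mathcal N\,c_1V .
\end{aligned}
\label{Y}
\end{equation}
The last three relations measure the valence background in the first. For
$z\ne1/2$ and $c_1W\ne0$, eliminating it yields
\begin{equation}
\boxed{\;
\frac{c_s}{c_1}\;\frac{s(x)-\bar s(x)}{u^-(x)-d^-(x)}
=\frac{8-5\beta}{2(4-\beta)}
\left[\frac{Y_0^+}{Y_1^-}
-\left(\frac{8-5\beta}{3\beta}\right)^{2}\frac{Y_0^-\,Y_1^+}{(Y_1^-)^2}\right].\;}
\label{inv}
\end{equation}

The right side contains only measured cross sections and kinematics. It involves
no parton distribution, no $\alpha_s$ and no recombination parameter. Provided
$c_s\ne0$, it vanishes exactly where $s=\bar s$. The constant $c_s/c_1$ equals 1
in the $SU(3)$ limit, where $r=1/2$, whatever the flavor-changing transitions are.
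$SU(3)$ breaking can therefore rescale the signal, but it cannot create one or
move its zeros. This constant cannot be eliminated with these data, because $s^-$
enters Eq.~(\ref{Delta}) only multiplied by the constants $\rho_j^{s\to H}$.

Equation~(\ref{inv}) also holds with the color-octet and diquark channels of
Refs.~\cite{BJM2,BKJM}, which are subleading in $N_c$. In those treatments the
soft factor depends only on the velocity of the heavy quark that recombines. The
two poles in Eq.~(\ref{amp}) have the same color structure, so the octet channel
merely adds to the $\rho_j$. For $cq$ recombination, $\slashed p_1$ is replaced by
$\slashed p_2$ in Eq.~(\ref{three}), with the corresponding denominators. In terms
of the momentum fraction of the $c$, this reproduces Eq.~(\ref{K}) with
$\kappa\to-\kappa$. Equation~(\ref{odd}) keeps its form, and only the values of
$c_0$, $c_1$ and $c_s$ change.

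At finite $N_c$ there are also soft correlations among all the Wilson lines in
Eq.~(\ref{soft}). An energy scan handles these as well. The matrix element
(\ref{soft}) depends only on $p$, $l$, $p_1$ and $p_2$. Their invariants are fixed
by the $z$ and $p_T$ of the observed meson, whichever heavy quark it contains. At
fixed $z$ and $p_T$, a change of beam energy therefore changes only $x$. For the
sum of proton and neutron, isospin symmetry gives
\begin{equation}
\Delta_0^{\rm p+n}=x\,[k_0V(x)+k_s\,s^-(x)],\qquad
\Delta_1^{\rm p+n}=x\,k_1V(x),
\end{equation}
where $k_0$, $k_1$ and $k_s$ are unknown but independent of $x$. The number sum
rules $\int_0^1s^-dx=0$ and $\int_0^1V\,dx=3$ determine $k_0$. For any $N_c$ we
obtain
\begin{equation}
\boxed{\;
k_s\,x\,[s(x)-\bar s(x)]=\Delta_0^{\rm p+n}(x)
-\frac{xV(x)}{3}\int_0^1\frac{dy}{y}\,\Delta_0^{\rm p+n}(y).\;}
\label{scan}
\end{equation}
If $k_1$ and $k_s$ are nonzero, the ratio $\Delta_0^{\rm p+n}/\Delta_1^{\rm p+n}$
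is independent of the beam energy if and only if $s=\bar s$. Indeed, a constant
ratio requires $s^-\propto V$, and the two sum rules then force $s^-=0$. A scan
over a finite range of energies determines $k_s\,s^-/V$ in that range up to an
additive constant.

The same constants govern electroproduction. For $Q^2\gg m\Lambda_{\rm QCD}$ the
propagator $1/[Q^2+2l\cdot k]$ is not enhanced, so only the first pole in
Eq.~(\ref{amp}) survives. The expression for $\xi$ in Eq.~(\ref{xi}) holds for
any photon polarization, and it gives
$\bar\xi\slashed p_1\xi=4\,p\cdot p_1\,|C\cdot e_+|^2$. Apart from this kinematic
factor, that is the squared amplitude for photon--gluon fusion, whose color
factor is $1/2$. At large $N_c$, therefore,
\begin{equation}
\frac{\Delta_0}{d\sigma[c]/dz\,dp_T^2}=\frac{512\pi\alpha_s}{81}\,
\frac{m^2}{z\,(S+Q^2)}\,\frac{c_s\,s^-(x)+c_0V(x)}{g(x)},\qquad
x=\frac{S+Q^2}{2P\cdot l}.
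\end{equation}
Here $d\sigma[c]$ is the leading-order charm cross section, $g$ is the gluon
distribution, $P$ is the nucleon momentum and $S=m_T^2/(z\bar z)$. The background
constant $c_0$ is the one measured by $Y_0^-$ in photoproduction.

\section{Summary}

We have calculated charm meson photoproduction by heavy-quark recombination with
all partial waves of the light degrees of freedom included. The cross section
used in Refs.~\cite{BJM2,HLQ} is the $j=1/2$ term of Eq.~(\ref{K}), and the other
terms are of the same order in $\Lambda_{\rm QCD}/m$. Although this introduces
infinitely many parameters, the $D_s$ asymmetry still determines
$s(x)-\bar s(x)$ up to normalization. Equation~(\ref{inv}) does so at a single
energy for large $N_c$, and Eq.~(\ref{scan}) does so from an energy scan for any
$N_c$. The comparison of model curves is thus replaced by a determination of the
function itself.

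Several uncertainties remain. We have assumed the factorized form (\ref{fact}),
as earlier work does, and have not proved it to all orders. We have not calculated
corrections of relative order $\alpha_s$ or $\Lambda_{\rm QCD}/m$, spectator
recombination, the hadronic component of the photon, or nuclear effects in the
deuteron. These corrections also act on the valence background, so they will limit
the accuracy that can be reached for charm. The data themselves offer two checks.
The left side of Eq.~(\ref{inv}) must be independent of $p_T$ at fixed $x$, apart
from scale evolution, and the extracted $s-\bar s$ must integrate to zero.

The required kinematics are accessible. For a 200~GeV photon beam and
$p_T=m=1.5$~GeV, the points $z=0.2$ and $z=0.8$ both lie in the forward hemisphere
and probe $x\simeq0.075$. There $(8-5\beta)/(3\beta)=15$, so the proton--neutron
difference has to be measured precisely, although all bins constrain the same
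$c_0$. The energy scan avoids this amplification and needs only an isoscalar
target. We know of no $D_s$ data with the necessary binning and have made no
numerical fit. High-statistics measurements with a deuteron beam, for example at
the Electron--Ion Collider, would be the natural application.

\end{document}
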